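\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Decomposing a factorial into large factors, up to a square root error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t(N)$ be the largest possible value of the smallest factor when $N!$ is written as a product of $N$ natural numbers. Alexeev, Conway, Rosenfeld, Sutherland, Tao, Uhr, and Ventullo determined $t(N)$ with an error $O(N/\log^{1+c}N)$ for a small $c>0$. We show unconditionally that their explicit upper bound for $t(N)$ exceeds the truth by $N^{1/2+o(1)}$, the exponent being exact. We deduce that
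$$\frac{t(N)}N=\frac1e-\frac{c_0}{\log N}-\frac{\tilde c_1}{\log^2N}-\Big(\frac{ec_0^2}4+o(1)\Big)\frac{\log\log N}{\log^3N},$$
where $c_0=0.3044\dots$ and $\tilde c_1=0.5036\dots$. This settles their conjecture on the second order term, with a corrected constant, and shows that $t(N)/N$ has no asymptotic series in powers of $1/\log N$.
\end{abstract}

\maketitle

\section{Introduction}

For natural numbers $2\le t\le N$, let $M(N,t)$ be the largest size of a multiset of integers, all at least $t$, whose product divides $N!$. Any unused part of $N!$ can be absorbed into one factor, so one may equally require the product to be $N!$. Let $t(N)$ be the largest $t$ such that $N!$ is a product of $N$ integers that are at least $t$. Thus $t(N)\ge t$ exactly when $M(N,t)\ge N$.

Stirling's formula gives $t(N)\le(1/e+o(1))N$. Erd\H{o}s and Graham \cite[p.~75]{eg} reported a matching lower bound of Erd\H{o}s, Selfridge, and Straus, whose proof has not survived, and asked about the rate of convergence. Guy and Selfridge \cite{gs} added several explicit conjectures. These questions were resolved by Alexeev, Conway, Rosenfeld, Sutherland, Tao, Uhr, and Ventullo \cite[Theorem 1.3]{source}, who proved in particular that
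\begin{equation}\label{old}
\frac{t(N)}N=\frac1e-\frac{c_0}{\log N}+O\Big(\frac1{\log^{1+c}N}\Big)
\end{equation}
for some small $c>0$ coming from Baker's theorem. Here
$$f_\alpha(x)\coloneqq\Big\lfloor\frac1x\Big\rfloor\log\Big(\alpha x\Big\lceil\frac1{\alpha x}\Big\rceil\Big),\qquad c_0\coloneqq\frac1e\int_0^1f_e(x)\,dx=0.30441901\dots.$$
We know of no later improvement of \eqref{old}. The same authors conjectured that its error term is $-(c_1+o(1))/\log^2N$, where $c_1\coloneqq c_1'+c_0c_1''-\frac12ec_0^2=0.7555\dots$ and
$$c_1'\coloneqq\frac1e\int_0^1f_e(x)\log\frac1x\,dx,\qquad c_1''\coloneqq\sum_{k=1}^\infty\frac1k\log\Big(\frac ek\Big\lceil\frac ke\Big\rceil\Big).$$

The upper bound in \eqref{old} rests on the observation that a factor divisible by a prime $p$ is at least $p\lceil t/p\rceil$. Put
$$E(N,t)\coloneqq\sum_{t/\lfloor\sqrt t\rfloor<p\le N}\Big\lfloor\frac Np\Big\rfloor\log\frac{p\lceil t/p\rceil}t,\qquad R(N,t)\coloneqq\log N!-N\log t-E(N,t).$$
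The summand is $f_{N/t}(p/N)$, and lies in $[0,N/t]$. By \cite[Lemma 5.1]{source}, $R(N,t)<0$ implies $t(N)<t$. We write $t^*(N)$ for the least natural number $t$ with $R(N,t)<0$, so that $t(N)<t^*(N)$.

\begin{example}
The factorization $10!=3^4\times4^2\times5^2\times7\times16$ has ten factors, so $t(10)\ge3$. Size alone does not exclude $t=4$, since $\log10!-10\log4=1.24\dots$. However $E(10,4)=2.22\dots$, so $t(10)=3$.
\end{example}

We show that this obstruction determines $t(N)$ down to the square root scale, and no further.

\begin{theorem}[Main theorem]\label{main}
Let $N$ be large, and let $\eps>0$.
\begin{itemize}
\item[(i)] One has
$$\frac{\sqrt N}{\log N}\ll t^*(N)-t(N)\ll_\eps N^{1/2+\eps}.$$
\item[(ii)] With $\tilde c_1\coloneqq c_1'+c_0c_1''-\frac32ec_0^2=0.5036\dots$, one has
$$\frac{t(N)}N=\frac1e-\frac{c_0}{\log N}-\frac{\tilde c_1}{\log^2N}-\Big(\frac{ec_0^2}4+o(1)\Big)\frac{\log\log N}{\log^3N}.$$
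\item[(iii)] Let $\tilde t(N)$ be the unique real solution $t\in[N/4,N/2]$ of
\begin{equation}\label{smooth}
N\log\frac N{et}=\int_{\sqrt N}^Nf_{N/t}(x/N)\,\frac{dx}{\log x}.
\end{equation}
If $1/2\le\Theta<1$ and $\zeta(s)\ne0$ for $\operatorname{Re}s>\Theta$, then $t(N)=\tilde t(N)+O_{\Theta,\eps}(N^{\Theta+\eps})$.
\end{itemize}
\end{theorem}

\begin{remark}
Since $\tilde c_1=c_1-ec_0^2$, part (ii) disagrees with the conjectured constant, and also with the upper bound stated in \cite[Proposition 5.2]{source}. The cause is a sign in the proof of that proposition: in the Taylor expansion of $\log N!-N\log t$, the term $-\frac12e^2c_0^2$ should read $+\frac12e^2c_0^2$. This does not affect \eqref{old}. The computations in \cite[Table 3]{source} agree with the correction. Using the lower bounds for $t(N)$ listed there, the quantity $\big(\frac{t(N)}N-\frac1e+\frac{c_0}{\log N}+\frac c{\log^2N}\big)\log^3N$ takes the following values.
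\begin{center}
\begin{tabular}{|c|cccc|}
\hline
\rule{0pt}{11pt}$N$&$10^6$&$10^7$&$10^8$&$9\times10^8$\\
\hline
$c=c_1$&$1.63$&$2.26$&$2.88$&$3.48$\\
$c=\tilde c_1$&$-1.85$&$-1.80$&$-1.76$&$-1.72$\\
\hline
\end{tabular}
\end{center}
\end{remark}

\begin{remark}
The same table suggests that the lower bound in (i) is the true order of magnitude. We have not been able to close the remaining gap of $N^{o(1)}$. Concerning (iii), the value $\Theta=7/8$ is given in the recent preprint \cite{openai}, and a proof of the Riemann hypothesis has been announced \cite{rh}. Nothing below depends on either work.
\end{remark}

Theorem \ref{main} will follow from an estimate that is uniform in the threshold.

\begin{theorem}[Number of large factors]\label{count}
For $\eps>0$, large $N$, and every integer $N/4\le t\le N/2$,
$$\frac{\sqrt N}{\log N}\ll\log N!-E(N,t)-M(N,t)\log t\ll_\eps N^{1/2+\eps}.$$
\end{theorem}

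The argument needs no computer assistance, and is arranged as follows.
\begin{itemize}
\item In Section \ref{lp-sec}, \emph{linear programming duality} turns the second inequality of Theorem \ref{count} into an inequality for a completely additive function $g$.
\item In Section \ref{demand-sec}, we estimate the \emph{demand} for small primes created by the cofactors $\lceil t/q\rceil$ of the large primes $q$.
\item In Section \ref{price-sec}, we show that $g$ is rarely very negative.
\item In Section \ref{pack-sec}, a \emph{fractional packing} of the small primes completes the proof of the inequality for $g$.
\item In Section \ref{upper-sec}, we prove the first inequality of Theorem \ref{count}.
\item In Section \ref{asym-sec}, we deduce Theorem \ref{main}.
\end{itemize}

In \cite{source}, an approximate factorization is repaired using $3$-smooth numbers, and the gaps between these numbers limit the accuracy. We instead work with the dual problem, in which $g(p)$ acts as a price for the prime $p$. Once each large prime $q$ has been placed in factors $q\lceil t/q\rceil$, a positive proportion of the supply of almost every small prime remains. We show that this remainder has essentially non-negative total price. The reason is that it can be packed into integers slightly smaller than $\sqrt N$, and pairs of such integers can be completed to products within $N^{1/2+\eps}$ of $t$. The completion step adapts Balog's method \cite{balog} for finding smooth numbers in short intervals.

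\section{Notation and basic estimates}

Write $L\coloneqq\log N$. We fix a sufficiently small $\eps>0$ and take $N$ large in terms of $\eps$ and any other fixed parameters. Implied constants are absolute unless indicated by subscripts, while the rate of decay in $o(1)$ may depend on the fixed parameters. The letter $A$ denotes an arbitrarily large fixed number. We write $x\sim U$ for $U<x\le2U$, $x_+\coloneqq\max(x,0)$, and $\{x\}$ for the fractional part. The letters $p,p',q$ denote primes, $\nu_p$ is the $p$-adic valuation, $\Lambda$ is the von Mangoldt function, and $\tau_k$ is the $k$-fold divisor function.

Unless stated otherwise, $t$ is an integer in $[N/4,N/2]$. We put
$$m_q\coloneqq\lceil t/q\rceil,\qquad Y\coloneqq N^{1/2+2\eps}.$$

We use Selberg's sieve in the following form. For $D\ge2$ there are weights $\lambda_k$, supported on $k\le D$, with $|\lambda_k|\le\tau_3(k)$ and
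\begin{equation}\label{selberg}
\sum_{k\mid n}\lambda_k\ge1_{n\text{ prime},\ n>D}\quad(n\ge1),\qquad0\le\sum_k\frac{\lambda_k}k\le\frac2{\log D}.
\end{equation}
The three lemmas below are proved in Appendix \ref{sums-app}.

\subsection{Primes with a given cofactor}

For $2\le m\le\sqrt N$, let $a_m\coloneqq\sum_{q:\,m_q=m}1/q$. Trivially $a_m\ll1/m$. Call $m$ \emph{regular} if the ratio of $a_m$ to $\log(\frac m{m-1})/\log\frac tm$ lies in $[1-\eps,1+\eps]$.

\begin{lemma}[Most cofactors are regular]\label{regular}\
\begin{itemize}
\item[(i)] Every $2\le m\le N^{0.3}$ is regular.
\item[(ii)] The sum of $1/m$ over irregular $m\le N^{13/28-\eps}$ is $O(L^{-A})$.
\item[(iii)] Uniformly for $d\ge0$, the sum of $1/m$ over irregular $m\le N^{(2-3d)/5}$ is at most $N^{-d+o(1)}$.
\end{itemize}
\end{lemma}

\subsection{Products in short intervals}

Let $\alpha,\beta$ be sequences supported on natural numbers $x\asymp X_1$ and $y\asymp X_2$ respectively. Write $\|\alpha\|^2\coloneqq\sum_x|\alpha(x)|^2/x$.

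\begin{lemma}[Products with a free factor]\label{free}
Let $W$ be a fixed smooth function supported in $[-1,2]$. If $X_1X_2\ll N$ and $\sqrt N\le h\le N^{0.9}$, then
\begin{multline*}
\sum_{x,y,j}\frac{\alpha(x)\beta(y)}hW\Big(\frac{xyj-t}h\Big)=\Big(\int W\Big)\sum_{x,y}\frac{\alpha(x)\beta(y)}{xy}\\
+O\bigg(N^{o(1)}\|\alpha\|\|\beta\|\Big(\frac N{h^2}+\frac{X_1^2X_2}{h^2}+\frac{X_2}h+\frac{X_1^2X_2^2}{hN}\Big)^{1/2}\bigg).
\end{multline*}
\end{lemma}

Fix a smooth $K\ge0$, supported in $[0,1]$ and of integral one, and put $K_T(z)\coloneqq TK(T\log z)$.

\begin{lemma}[Products with a prime factor]\label{mix}
Fix $\eta>0$. If $1\le T\le\min(X_1,X_2)$ and $N^\eta X_1X_2\le t'\le N$, then
$$\sum_{x,y,p}\frac{\alpha(x)\beta(y)\log p}{xyp}K_T\Big(\frac{xyp}{t'}\Big)=\sum_{x,y}\frac{\alpha(x)\beta(y)}{xy}+O(L^{-A}\|\alpha\|\|\beta\|).$$
\end{lemma}

\section{Linear programming}\label{lp-sec}

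Following \cite[\S4]{source}, let $M'(N,t)$ be the maximum of $\sum_{t\le n\le N}x_n$ over real $x_n,z_p\ge0$ satisfying
\begin{equation}\label{lp}
\sum_{t\le n\le N}x_n\nu_p(n)+z_p=\nu_p(N!)\qquad(p\le N).
\end{equation}
The next lemma uses the counting argument of Lenstra, Shmoys, and Tardos \cite{lst}.

\begin{lemma}[Rounding]\label{round}
One has $M(N,t)\ge M'(N,t)-2\pi(\sqrt N)$.
\end{lemma}

\begin{proof}
A basic optimal solution has at most $\pi(N)$ non-zero variables. The equations \eqref{lp} with $p>\sqrt N$ involve disjoint sets of variables, all with coefficient one, and each involves a non-zero variable. Suppose that $a$ of them involve exactly one non-zero variable, which is then an integer, and that $b$ involve more. Then $a+2b\le\pi(N)=a+b+\pi(\sqrt N)$. So at most $\pi(N)-a\le2\pi(\sqrt N)$ variables are not integers, and we round these down.
\end{proof}

Call a real completely additive function $g$ \emph{feasible} if $g(p)\ge-\log p$ for all $p$ and
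\begin{equation}\label{feas}
g(n)\ge-\log(n/t)\qquad(t\le n\le N).
\end{equation}
By duality, $M'(N,t)$ is the minimum of $\sum_pw_p\nu_p(N!)$ over $w_p\ge0$ with $\sum_pw_p\nu_p(n)\ge1$ for $t\le n\le N$. Substituting $g(p)=w_p\log t-\log p$, we find that
$$M'(N,t)\log t=\log N!+\min_{g\text{ feasible}}g(N!).$$
By Lemma \ref{round}, the second inequality of Theorem \ref{count} is thus reduced to the following statement.

\begin{proposition}[Dual inequality]\label{dual}
Every feasible $g$ satisfies $g(N!)+E(N,t)\ge-N^{1/2+6\eps}$.
\end{proposition}

\section{The demand for small primes}\label{demand-sec}

In this section $\mathcal S$ is an arbitrary set of prime powers $b\sim B$, where $1\le B=N^u\le Y$. Put
$$\delta\coloneqq\sum_{b\in\mathcal S}\frac1b,\qquad\omega(m)\coloneqq\sum_{b\in\mathcal S}1_{b\mid m},\qquad\mathcal D(\mathcal S)\coloneqq\frac1N\sum_{Y<q\le N}\Big\lfloor\frac Nq\Big\rfloor\omega(m_q).$$
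One should think of $\delta$ as the supply and of $\mathcal D(\mathcal S)$ as the demand. For $0\le s\le3/2$ define
$$r(s)\coloneqq1-\log(2-s),\qquad r^-(s)\coloneqq r(s)-0.19\cdot1_{s>1/3},\qquad r^+(s)\coloneqq r(s)+0.069\cdot1_{s>1/3}.$$

\begin{proposition}[Typical remainder]\label{typical}
One has
$$(r^-(2u)-O(\eps))\delta-O(L^{-A})\le\delta-\mathcal D(\mathcal S)\le(r^+(2u)+O(\eps))\delta+O(L^{-A}).$$
\end{proposition}

For very sparse $\mathcal S$ we need a cruder bound with a smaller error term.

\begin{proposition}[Sparse demand]\label{sparse}
Uniformly for $d\ge0$,
$$\sum_{YN^d<q\le N}\frac{\omega(m_q)}q\le0.99\,\delta+N^{-d+o(1)}.$$
\end{proposition}

The primes $q$ that are out of reach of Lemma \ref{regular} are handled by the next lemma.

\begin{lemma}[Local estimates]\label{local}
Let $d\ge0$ and $YN^d\le Q=N^v\le N^{0.7}$. Put $Q'\coloneqq(1+\eps)Q$ and
$$\Delta\coloneqq N^{d+\eps},\qquad\Omega\coloneqq\sum_{t/Q'\le m<t/Q}\frac{\omega(m)}m,\qquad\mathcal E\coloneqq N^{-\eps/3}(\delta+N^{-d}).$$
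\begin{itemize}
\item[(i)] One has $\displaystyle\sum_{Q<q\le Q'}\frac{\omega(m_q)}q\le\frac{4+O(\eps)}{(3v-1-d)L}\,\Omega+O(\mathcal E)$.
\item[(ii)] If $B^3\Delta^2\le Q\le N/(B^2\Delta)$, then this sum equals $\dfrac{1+O(\eps)}{vL}\,\Omega+O(\mathcal E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\Delta\le N^{0.2}$ and $N/Q^2\le1/\Delta$, and that $N^{o(1)}((\delta/\Delta)^{1/2}+N^{-1/4})\ll\mathcal E$. For $W$ as in Lemma \ref{free} and a sequence $c$, set
$$S(c)\coloneqq\sum_{Q<n\le Q'}c(n)\sum_m\frac{\omega(m)}QW\Big(\frac{mn-t}Q\Big).$$
We have $m=m_q$ exactly when $0\le mq-t<q$. Take $W$ to be a majorant of $1_{[0,1+\eps]}$ or a non-negative minorant of $1_{[0,1)}$, with $\int W=1+O(\eps)$. Up to a factor $1+O(\eps)$, the required sum then lies between the two values of $S(1_{\mathrm{prime}})$.

\emph{Type I sums.} Let $c(n)=\sum_{k\mid n}\lambda_k$, where $|\lambda_k|\le N^{o(1)}$ and $k\le D\coloneqq(Q^3/N\Delta)^{1/2}$. Observe that $\Delta^2\le D\le Q$. In $S(c)$ we have $m=t/n+O(1)$. Replacing the condition $Q<n\le Q'$ by $t/Q'\le m<t/Q$ therefore affects $O(1)$ values of $m$, and costs $N^{o(1)}Q/N$. Split $k$ dyadically and apply Lemma \ref{free} with $x=k$, $y=m$, $h=Q$. We have $\|\beta\|^2\le N^{o(1)}\delta$, and each of the four terms in the bracket is $O(1/\Delta)$. Hence
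\begin{equation}\label{typeI}
S(c)=\Big(\int W\Big)\Omega\sum_k\frac{\lambda_k}k+O(\mathcal E).
\end{equation}
Part (i) follows from \eqref{selberg}.

For (ii), we compare $S(c)$ with $S_0(c)\coloneqq\delta(\int W)\sum_{Q<n\le Q'}c(n)/n$. Summing over the multiples of each $b$ gives
\begin{equation}\label{Omega}
\Omega=\delta\log(Q'/Q)+O(\delta BQ/N)=\delta\log(Q'/Q)+O(\delta/\Delta).
\end{equation}
So \eqref{typeI} yields $S(c)-S_0(c)\ll\mathcal E$ for Type I sequences. The argument works with any endpoint in $(Q,Q']$ in place of $Q'$, so by partial summation an extra factor $\log n$ is allowed.

\emph{Type II sums.} Let $c=\alpha_1*\alpha_2$, where $|\alpha_i|\le N^{o(1)}$ and $\alpha_i$ is supported on $n_i\sim N_i$, with $N_1N_2\asymp Q$ and $\Delta\ll N_1\le N_2$. Perron's formula removes the condition $Q<n_1n_2\le Q'$ from $S(c)-S_0(c)$, at the cost of a logarithm and of unimodular twists of the $\alpha_i$. Write $m=bj$ and apply Lemma \ref{free} with $h=Q$. Its main term is the corresponding part of $S_0$, and $\|\alpha\|\|\beta\|\le N^{o(1)}\delta^{1/2}$. We group the variables in one of two ways.
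\begin{itemize}
\item If $N_1\le B\Delta$, take $x=bn_1$, $y=n_2$. The bracket is $\ll\frac N{Q^2}+\frac{B^2N_1}Q+\frac1{N_1}+\frac{B^2Q}N$.
\item If $N_1>B\Delta$, take $x=n_1$, $y=bn_2$. The bracket is $\ll\frac N{Q^2}+\frac B{N_2}+\frac B{N_1}+\frac{B^2Q}N$.
\end{itemize}
Both expressions are $O(1/\Delta)$, so again $S(c)-S_0(c)\ll\mathcal E$, with a power of $N$ to spare.

Vaughan's identity with both parameters equal to $\Delta$ decomposes $\Lambda$ into Type I sums with $k\le\Delta^2$ and Type II sums as above. Thus $S(\Lambda)=S_0(\Lambda)+O(\mathcal E)$. Higher prime powers contribute $N^{o(1)}Q^{-1/2}$. Now (ii) follows from the prime number theorem and \eqref{Omega}.
\end{proof}

To add up the local estimates, note that for a bounded, piecewise monotone $\kappa$ with $O(1)$ pieces, writing $m=bj$ gives
\begin{equation}\label{sum}
\sum_{m\le N}\frac{\omega(m)}{mL}\kappa\Big(1-\frac{\log m}L\Big)=\delta\Big(\int_0^{1-u}\kappa(v)\,dv+o(1)\Big).
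\end{equation}
Up to factors $1+O(\eps)$, Lemma \ref{local}(i) corresponds to $\kappa(v)=4/(3v-1-d)\ge1/v$. Lemma \ref{local}(ii) and the regular $m$ correspond to $\kappa(v)=1/v$. Relative errors $O(1/m)$ contribute $O(\delta/L)$ in total, as does a single regular $m$ at the end of a range. Each irregular $m$ causes an error $O(L/m)$.

\begin{proof}[Proof of Proposition \ref{typical}]
We have $\lfloor N/q\rfloor/N=(1+O(1/m_q))/q$. Divide the primes $q>Y$ into consecutive blocks $(Q,Q']$. Use Lemma \ref{local} with $d=0$ for $Q\le N^{15/28+\eps}$, and Lemma \ref{regular}(ii) afterwards.

If $u\le1/6$, Lemma \ref{local}(ii) applies throughout the first range. By \eqref{sum},
$$\mathcal D(\mathcal S)=(\log(2-2u)+O(\eps))\delta+O(L^{-A}).$$
If $u>1/6$, we bound the contribution of the first range below by zero and above by Lemma \ref{local}(i). The coefficient $\log(2-2u)$ can then decrease by at most $\log\frac{15}{14}<0.069$, and increase by at most
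$$\int_{1/2}^{15/28}\Big(\frac4{3v-1}-\frac1v\Big)dv=\frac43\log\frac{17}{14}-\log\frac{15}{14}<0.19.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
Let $v_1\coloneqq3(1+d)/5$. We use Lemma \ref{local} for blocks with $Q\le N^{\min(v_1,0.7)}$, and Lemma \ref{regular}(i), (iii) afterwards. The errors total $O(\eps\delta)+N^{-d+o(1)}$, so it remains to bound the coefficient of $\delta$ given by \eqref{sum}.

If $d\ge0.2$, the first range is empty. If $d\le0.04$ and $u\le0.15$, then Lemma \ref{local}(ii) applies throughout it, since $3u+2d\le1/2+d$ and $v_1+2u+d\le0.964$. In both cases the coefficient is at most $\log2$. In the remaining cases Lemma \ref{local}(i) bounds it by
$$\int_{1/2+d}^{v_1}\frac{4\,dv}{3v-1-d}+\Big(\log\frac{1-u}{v_1}\Big)_+=\frac43\log\frac{8(1+d)}{5(1+4d)}+\Big(\log\frac{5(1-u)}{3(1+d)}\Big)_+.$$
This is non-increasing in $d$ and in $u$. It equals $0.952\dots$ at $(d,u)=(0.04,0)$ and $0.974\dots$ at $(0,0.15)$.
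\end{proof}

\section{Negative prices are rare}\label{price-sec}

Fix a feasible $g$. Let $g^\pm$ be the completely additive functions with $g^\pm(p)=(\pm g(p))_+$. We measure the size of $g$ by
$$\mu\coloneqq N^{-1/2+6\eps}+\sum_{p\le Y}\frac{|g(p)|}{p-1}.$$
Legendre's formula gives
\begin{equation}\label{mean}
\sum_{n\le x}(g^+(n)+g^-(n))\le\mu x\qquad(x\le Y).
\end{equation}

\begin{lemma}[Negative tail]\label{tail}
There is an absolute constant $C_1>0$ such that
$$\sum_{\sqrt N<x\le N}\frac1x\big(-g(x)-C_1\mu-xN^{3\eps-1}\big)_+=o(\mu).$$
\end{lemma}

\begin{proof}
Terms with $x>N^{1-2\eps}$ vanish, because $g(x)\ge-\log x$. By the pigeonhole principle there is $Z\in[N^{\eps/2},N^\eps]$ with $\sum_{p\sim Z}|g(p)|\frac{\log p}p\ll\mu$. Let $\sqrt N\le U\le N^{1-2\eps}$, $V\coloneqq t/UZ$, and $T\coloneqq V/L$. Let $\lambda\ge C_1\mu+UN^{3\eps-1}$, so that $1/T\le\lambda/3$. Define
$$\mathcal X\coloneqq\{x\sim U:g(x)<-\lambda\},\qquad\mathcal Y\coloneqq\{V/4\le y\le2V:g(y)>\lambda/3\},$$
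and let $a(\lambda),b(\lambda)$ be the sums of the reciprocals of their elements. By \eqref{mean}, $b(\lambda)\ll1/C_1$ and $\int b(\lambda)\,d\lambda\ll\mu$.

Sum the weight $\frac{\log p}{xyp}K_T(xyp/t)$ over $x\in\mathcal X$, over $p\sim Z$ with $g(p)\le\lambda/3$, and over all $y$. For each $x,p$ we have $\sum_yK_T(xyp/t)/y=1+O(T/V)$. If $C_1$ is large, the total is therefore $\gg a(\lambda)$. By \eqref{feas}, every triple of non-zero weight has $g(xyp)\ge-1/T$, and hence $y\in\mathcal Y$. Dropping the restrictions on $p$ and using Lemma \ref{mix}, we obtain
$$a(\lambda)\ll a(\lambda)b(\lambda)+L^{-1}\sqrt{a(\lambda)b(\lambda)}.$$
For large $C_1$ this gives $a(\lambda)\ll L^{-2}b(\lambda)$. Integrate over $\lambda$ and sum over dyadic $U$.
\end{proof}

\begin{corollary}\label{tail-p}
With $C_2\coloneqq C_1+5$, one has $\sum_{p\le Y}(g^-(p)-C_2\mu)_+/p=o(\mu)$.
\end{corollary}

\begin{proof}
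Let $\mathcal X$ be the set of $Y/2<x\le2Y$ with $g^+(x)\le4\mu$. A prime $p\le Y$ with $g(p)<0$ has at least $Y/p$ multiples $pj$ in $(Y/2,2Y]$. By \eqref{mean} applied to $j$, at least $Y/2p$ of them lie in $\mathcal X$. For $x\in\mathcal X$ we have $xN^{3\eps-1}\le\mu$, and so
$$\sum_{p\mid x}(g^-(p)-C_2\mu)_+\le(g^-(x)-C_2\mu)_+\le(-g(x)-C_1\mu-xN^{3\eps-1})_+.$$
Sum over $\mathcal X$ and use Lemma \ref{tail}.
\end{proof}

Just below $\sqrt N$, the threshold $C_1\mu$ can be reduced to $O(\eps\mu)$.

\begin{lemma}[Prices below the square root]\label{bulk}
There is a power of two $X=2^n\in[N^{1/2-\eps},N^{1/2}]$ such that, for every fixed $A$, one has $g(x)\ge-3\eps\mu$ for all but $O(XL^{-A})$ natural numbers $x\le X$.
\end{lemma}

\begin{proof}
The intervals $(Z^{1/2},Z^3]$ with $Z=N^{\eps6^{-j}}$, $1\le j\le\lceil1/\eps\rceil$, are disjoint. Choose one on which $\sum|g(p)|/p\le\eps\mu$, and choose $X$ with $X^2\asymp t/Z^3$. Let $XL^{-A}\le U\le X$, $\mathcal X\coloneqq\{x\sim U:g(x)<-3\eps\mu\}$, and $a\coloneqq\sum_{x\in\mathcal X}1/x$. It suffices to derive a contradiction from $a\ge L^{-A}$.

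Consider quadruples with $x,y\in\mathcal X$, $Z<p\le Z^2$, and $p'$ arbitrary, weighted by
$$\frac{\log p\log p'}{xypp'}K_U\Big(\frac{xypp'}t\Big).$$
A non-zero weight forces $Z^{1/2}<p'\le Z^{5/2}$. By Lemma \ref{mix}, the quadruples with a given $p$ have weight $(1+o(1))a^2\frac{\log p}p$, so the total weight is $(1+o(1))a^2\log Z$. Likewise, those with a given $p'$ have weight at most $(1+o(1))a^2\frac{\log p'}{p'}$. The weighted mean of $|g(p)|+|g(p')|$ is thus at most $5\eps\mu$. So some quadruple of non-zero weight has $g(xypp')<-\eps\mu<-1/U$, contrary to \eqref{feas}.
\end{proof}

Put $\lambda_0\coloneqq4C_2L\mu$. Let $g_0$ be the completely additive function obtained by truncating each $g(p)$ to the interval $[-C_2\mu,\lambda_0]$, and define $g_0^\pm$ as before. An integer $x\le N$ has at most $2L$ prime factors. Hence $g_0(x)\ge-\lambda_0/2$, and $g_0(x)\ge0$ if some prime factor of $x$ was truncated from above. Otherwise $g_0(x)\ge g(x)$.

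Call a random natural number $\mathbf x\le X$ \emph{diffuse} if $\mathbb P(\mathbf x=x)\le L^C\tau_C(x)/X$ for all $x$, where $C$ depends only on $\eps$. By Cauchy--Schwarz, such an $\mathbf x$ lies in the exceptional set of Lemma \ref{bulk} with probability $O(L^{-2})$. We conclude that
\begin{equation}\label{diffuse}
\mathbb Eg_0(\mathbf x)\ge-4\eps\mu\qquad\text{for every diffuse }\mathbf x.
\end{equation}

\section{Packing the small primes}\label{pack-sec}

Define the \emph{size} of $b\ge2$ to be $s_b\coloneqq\lceil\log_2b\rceil/n$, so that $X$ has size one. We now use \eqref{diffuse} to show that the remainder described by Proposition \ref{typical} has positive price.

\begin{proposition}[Packing inequality]\label{pack}
There is an absolute constant $c>0$ such that
$$\sum_{p\le Y}\frac{r^-(s_p)g_0^+(p)-r^+(s_p)g_0^-(p)}{p-1}\ge c\sum_{p\le Y}\frac{|g_0(p)|}{p-1}-O(\eps\mu).$$
\end{proposition}

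\begin{proof}
As $r^\pm\asymp1$, it suffices to show that
\begin{equation}\label{pack-goal}
\sum_{p\le Y}\frac{r^+(s_p)g_0^-(p)}{p-1}\le\sum_{p\le Y}\frac{(r^-(s_p)-0.002)g_0^+(p)}{p-1}+O(\eps\mu).
\end{equation}

\emph{Extreme sizes.} Since $g_0^-(p)\ll\mu$, the primes with $s_p>1-\eps$ contribute $O(\eps\mu)$ to the left-hand side. For the primes $p\le X^\eps$, let $k\coloneqq\lfloor1/\eps\rfloor$ and choose $j_1,\dots,j_k$ independently and uniformly from the natural numbers up to $X^\eps$. Let $d_i$ be the product of the distinct primes $p\mid j_i$ with $g_0(p)<0$. Then choose $m$ uniformly from the natural numbers up to $X/(d_1\cdots d_k)$. Since $\mathbb P(d_i=d)\le1/d$, the product $d_1\cdots d_km$ is diffuse. Since $\mathbb P(p\mid j_i)\ge1/2p$ for $p\le X^\eps$, \eqref{mean} and \eqref{diffuse} give
$$-\frac k2\sum_{p\le X^\eps}\frac{g_0^-(p)}p+\mu\ge-4\eps\mu.$$
These primes therefore also contribute $O(\eps\mu)$.

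\emph{Two ways of filling a bin.} Put
$$G_i^\pm\coloneqq i\sum_{2^{i-1}<p\le2^i}\frac{g_0^\pm(p)}{p-1}.$$
For $i\ge\eps n$, this is $1+o(1)$ times the mean of $g_0^\pm$ over the primes of size $i/n$, weighted by $1/(p-1)$. Let $s=i/n\in[\eps,1-\eps]$ and $k=k(s)\coloneqq\lfloor1/s\rfloor$. We claim that
\begin{equation}\label{fill}
G_i^-\le G_{n-i}^++O(\eps\mu),\qquad kG_i^-\le\sum_{j\le n-ki}\frac{G_j^+}j+O(\eps\mu).
\end{equation}
We may assume $G_i^-\ge\eps\mu$. A random prime of size $s$, with the above weights, then has $g_0(p)<0$ with probability $\gg\eps$. Let $p_1,\dots,p_k$ be independent such primes, conditioned on this event. Let $p'$ be a random prime of size $1-s$, and let $m$ be uniform in $\{1,\dots,2^{n-ki}\}$, both independent of the $p_l$. The products $p_1p'$ and $p_1\cdots p_km$ are diffuse, and \eqref{fill} follows from \eqref{diffuse}.

\emph{Choice of weights.} We combine the two inequalities \eqref{fill} with the following weights.
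\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$s$&$(0,1/3]$&$(1/3,1/2]$&$(1/2,2/3)$&$[2/3,1]$\\
\hline
$w_1(s)$&$0.75$&$0.75$&$1.27-s$&$1.175$\\
$w_2(s)$&$0.31/s$&$0.93$&$0.57$&$0$\\
\hline
\end{tabular}
\end{center}
We have $r^+(s)\le s(w_1(s)+w_2(s))$. Indeed, on each interval the left side is convex and the right side is concave, so one only has to check the endpoints, using
$$r(0)<0.3069,\quad r(\tfrac13)<0.4892,\quad r(\tfrac12)<0.5946,\quad r(\tfrac23)<0.7124,\quad r(1)=1.$$
Multiply the inequalities \eqref{fill} by $w_1(s)/n$ and $w_2(s)/(kn)$, both of which are $O(1/n)$, and sum over $i$. This bounds the left-hand side of \eqref{pack-goal} by
$$\sum_{j<n}P\Big(\frac jn\Big)\frac{G_j^+}j+O(\eps\mu),\qquad P(x)\coloneqq xw_1(1-x)+\int_0^1\frac{w_2(s)}{k(s)}1_{k(s)s\le1-x}\,ds.$$

It remains to check that $P(x)\le r^-(x)-0.002$. The tangent lines to $r$ at $1/3$ and $2/3$ give
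$$r(x)\ge0.289+0.6x,\qquad r(x)\ge0.212+0.75x.$$
\begin{itemize}
\item If $x\ge1/2$, the integral vanishes, and $P(x)=0.75x\le r^-(x)-0.022$.
\item If $1/3<x<1/2$, only $k=1$ contributes, and $P(x)=x(0.27+x)+0.57(\frac12-x)$. Thus $r^-(x)-P(x)\ge-x^2+0.9x-0.186>0.002$.
\item If $x\le1/3$, then $k=1$ contributes $0.095$ to the integral, and $k=2$ contributes $0.0775(1-3x)$. Each $k\ge3$ contributes
$$\frac{0.31}k\Big(\log\Big(1+\frac1k\Big)+\log(1-x)\Big)_+\le\frac{0.31}k(1-3x)\log\Big(1+\frac1k\Big).$$
Since $\sum_{k\ge3}\frac1k\log(1+\frac1k)\le\sum_{k\ge3}\frac1{2k}(\frac1k+\frac1{k+1})<0.365$, we get
$$P(x)\le1.175x+0.095+0.191(1-3x)=0.286+0.602x\le r^-(x)-0.002.$$
\end{itemize}
This proves \eqref{pack-goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dual}]
For $Y<q\le N$, put $\gamma(q)\coloneqq-g(q)-\log(qm_q/t)$. Then $\gamma(q)\le-g(q)$. Since $t\le qm_q\le N$, \eqref{feas} also gives $\gamma(q)\le g(m_q)$. Let
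$$\sigma\coloneqq\sum_{p\le Y}\frac{(g(p)-\lambda_0)_+}{p-1}.$$
Discard the primes $p\le Y$ from $E(N,t)$. By Corollary \ref{tail-p} and the estimate $\nu_p(N!)=\frac N{p-1}+O(L)$,
\begin{equation}\label{start}
\frac{g(N!)+E(N,t)}N\ge\sum_{p\le Y}\frac{g_0(p)}{p-1}+\sigma-\frac1N\sum_{Y<q\le N}\Big\lfloor\frac Nq\Big\rfloor\gamma(q)-o(\mu).
\end{equation}

Let $\lambda(q)\coloneqq\max(\lambda_0,4qN^{3\eps-1})$, and let $g_q$ be obtained by truncating each $g(p)$ to $[-C_2\mu,\lambda(q)]$. As for $g_0$, either $g_q(m_q)\ge g(m_q)$ or $g_q(m_q)\ge\lambda(q)/2$. In both cases $\gamma(q)\le g_q(m_q)+(-g(q)-\lambda(q)/2)_+$, that is,
$$\gamma(q)\le g_0(m_q)+\int_{\lambda_0}^{\lambda(q)}\sum_{p:\,g(p)>\lambda}\nu_p(m_q)\,d\lambda+\Big(-g(q)-\frac{\lambda(q)}2\Big)_+.$$
We insert this into the sum over $q$ in \eqref{start}. The last term contributes $o(\mu)$, by Lemma \ref{tail}. In the integral, a given $\lambda$ occurs only for $q>\max(Y,\lambda N^{1-3\eps}/4)$. Apply Proposition \ref{sparse} to the powers of the primes $p\le Y$ with $g(p)>\lambda$, one dyadic range at a time. The integral then contributes at most
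$$\int_{\lambda_0}^{\max(\lambda_0,4N^{3\eps})}\bigg(0.99\sum_{p\le Y:\,g(p)>\lambda}\frac1{p-1}+\frac{N^{-1/2+5\eps+o(1)}}\lambda\bigg)d\lambda\le0.99\sigma+o(\mu).$$
The right-hand side of \eqref{start} is therefore at least
\begin{equation}\label{almost}
\sum_{p\le Y}g_0(p)\sum_{k\ge1}\Big(\frac1{p^k}-\mathcal D(\{p^k\})\Big)+0.01\sigma-o(\mu),
\end{equation}
where $\mathcal D(\{b\})=0$ for $b>Y$.

Apply Proposition \ref{typical} to the level sets of $p^k\mapsto g_0^\pm(p)$ in each dyadic range. Since $|g_0(p)|\le\lambda_0$, the errors total $O(\eps\mu)$. For $b\sim N^u$ we have $2u\le s_b\le2u+O(\eps)$, so $r^\pm(2u)$ may be replaced there by $r^\pm(s_b)$. For $k\ge2$, the powers $p^k\le X^\eps$ satisfy $r^\pm(s_{p^k})=r^\pm(s_p)+O(\eps)$, while the powers $p^k>X^\eps$ have reciprocal sum $O(X^{-\eps/2}/p)$. Hence the double sum in \eqref{almost} is at least the left-hand side of Proposition \ref{pack}, minus $O(\eps\mu)$.

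We may assume $c\le0.01$. By Proposition \ref{pack} and Corollary \ref{tail-p},
$$\frac{g(N!)+E(N,t)}N\ge c\Big(\sum_{p\le Y}\frac{|g_0(p)|}{p-1}+\sigma\Big)-O(\eps\mu)\ge c(\mu-N^{-1/2+6\eps})-O(\eps\mu).$$
All constants here are absolute, so the claim follows for small $\eps$.
\end{proof}

\section{An improved upper bound}\label{upper-sec}

We now prove the first inequality of Theorem \ref{count}. Let $I\coloneqq(0.9\sqrt t,0.95\sqrt t]$, and let $c>0$ be a small absolute constant. Call a prime $p\in I$ \emph{costly} if $\{-t/p\}\ge c$ and neither $m_p$ nor $m_p+1$ is prime.

\begin{lemma}\label{costly}
There are $\gg\sqrt N/L$ costly primes.
\end{lemma}

\begin{proof}
Let $k,l\le t^{1/100}$ and $1\le h\le t^{1/10}$. Van der Corput's second derivative test shows that the mean of $e^{2\pi iht/(lx)}$ over the multiples $x\in I$ of $k$ is $O((h^{1/2}k+l^{1/2})t^{-1/4})$. By the Erd\H{o}s--Tur\'an inequality, the points $t/(lx)\bmod1$ have discrepancy $O(t^{-1/10})$.

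Consequently, up to errors $O(t^{2/5})$, there are $c|I|/k$ such $x$ with $\{-t/x\}<c$, and $|I|/kl$ with $l\mid\lceil t/x\rceil+j$, for each $j\in\{0,1\}$. Apply \eqref{selberg} with $D=t^{1/100}$, in the first case to $x$, and in the second to both $x$ and $\lceil t/x\rceil+j$. This shows that $O(c\sqrt N/L+\sqrt N/L^2)$ primes in $I$ are not costly.
\end{proof}

In this section, call a prime $q$ \emph{large} if $q>t/\lfloor\sqrt t\rfloor$; then $m_q\le\sqrt t<q$. No costly $p$ divides such an $m_q$. Otherwise $m_q=p$, so $t/p\le q<t/(p-1)$, and $q\in\{m_p,m_p+1\}$. We claim that every integer $a\ge t$ satisfies
\begin{equation}\label{excess}
\log\frac at\ge\sum_{q\text{ large}}\nu_q(a)\log\frac{qm_q}t+\frac c{10\sqrt t}\sum_{p\text{ costly}}\nu_p(a).
\end{equation}

Suppose first that $a$ has no costly factor, which is the situation of \cite[Lemma 5.1]{source}. The claim is clear if $a$ has at most one large prime factor. Otherwise it follows from $qm_q/t\le q/\sqrt t$.

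Now let $p\mid a$ be costly. If $a/p\ge t$, we use induction on $a$. If $a/p<t$, then $a$ has at most three costly factors and at most one large one, counted with multiplicity. If it has no large factor, we use $a\ge pm_p\ge t+0.9c\sqrt t$. If it has a large factor $q$, then $a/q\ne m_q$, so $a\ge qm_q(1+1/\sqrt t)$. This proves \eqref{excess}.

Sum \eqref{excess} over a factorization of $N!$ into $M(N,t)$ factors that are at least $t$. Every costly prime has $\nu_p(N!)\gg\sqrt t$, so Lemma \ref{costly} gives
$$\log N!-M(N,t)\log t-E(N,t)\gg\sqrt N/L.$$
This completes the proof of Theorem \ref{count}.

\section{The asymptotic formulae}\label{asym-sec}

\subsection{Proof of Theorem \ref{main}(i)}

For integers $N/4\le t<t'\le N/2$ we have
\begin{equation}\label{slope}
R(N,t)-R(N,t')\ge0.3N\log\frac{t'}t-O(\sqrt N),\qquad R(N,t)-R(N,t+1)\le O(1).
\end{equation}
For the first bound, discard the primes $p\le\sqrt N$. Then use the monotonicity of $\lceil t/p\rceil$ in $t$, together with $\sum_{\sqrt N<p\le N}1/p<0.7$. For the second, a summand of $E(N,t)$ can increase on passing to $t+1$ only if $p\mid t$, and the range of summation changes by $O(1)$.

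By \eqref{old}, $t(N)=(1/e+o(1))N$. Apply Theorem \ref{count} at $t=t(N)$, where $M(N,t)\ge N$, and at $t=t(N)+1$, where $M(N,t)<N$. With \eqref{slope}, this gives
\begin{equation}\label{budget}
\sqrt N/L\ll R(N,t(N))\ll_\eps N^{1/2+\eps}.
\end{equation}
Since $t^*(N)>t(N)$, part (i) follows from \eqref{slope} and \eqref{budget}.

\subsection{Proof of Theorem \ref{main}(ii)}

Write $\alpha\coloneqq N/t(N)=e^{1+\delta}$, and put
$$I_j(\alpha)\coloneqq\int_0^1f_\alpha(x)\log^j\frac1x\,dx.$$
The primes $p\le N/L^3$ contribute $O(N/L^3)$ to $E(N,t(N))$, and $f_\alpha$ has total variation $O(L^3)$ on $[L^{-3},1]$. So \eqref{budget}, Stirling's formula, and the prime number theorem with classical error term give
\begin{equation}\label{implicit}
\delta=\frac{I_0(\alpha)}L+\frac{I_1(\alpha)}{L^2}+O(L^{-3}).
\end{equation}
Let $\ell(y)\coloneqq\log(y\lceil1/y\rceil)$, so that $0\le\ell(y)\le y$. Expanding $\lfloor1/x\rfloor=\sum_k1_{x\le1/k}$ gives
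$$\alpha I_j(\alpha)=\sum_{k\ge1}\int_0^{\alpha/k}\ell(y)\log^j\frac\alpha y\,dy.$$
Thus $I_0$ and $I_1$ are Lipschitz on $[2,4]$, and $\alpha I_0(\alpha)$ is an indefinite integral of
$$H(\alpha)\coloneqq\sum_{k\ge1}\frac{\ell(\alpha/k)}k.$$
We have $I_0(e)=ec_0$, $I_1(e)=ec_1'$, and $H(e)=c_1''$. In particular $\delta=ec_0/L+O(L^{-2})$. The function $H$ jumps at every positive rational, and this is the source of the $\log\log N$ term. In Appendix \ref{H-app} we prove the following.

\begin{lemma}[Behavior of $H$ at $e$]\label{H}
As $\delta\to0^+$, one has $H(e^{1+\delta})=c_1''+(\frac12+o(1))\delta\log\frac1\delta$.
\end{lemma}

Integrating and dividing by $\alpha$, we obtain
$$I_0(e^{1+\delta})=ec_0+(c_1''-ec_0)\delta+\Big(\frac14+o(1)\Big)\delta^2\log\frac1\delta.$$
Substituting into \eqref{implicit},
$$\delta=\frac{ec_0}L+\frac{ec_1'+ec_0c_1''-e^2c_0^2}{L^2}+\Big(\frac{e^2c_0^2}4+o(1)\Big)\frac{\log L}{L^3}.$$
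Part (ii) follows, since $t(N)/N=e^{-1}(1-\delta+\delta^2/2)+O(L^{-3})$.

\subsection{Proof of Theorem \ref{main}(iii)}

The left side of \eqref{smooth} minus the right side is continuous in $t$, positive at $N/4$, and negative at $N/2$. As in \eqref{slope}, it decreases by at least $0.3N\log(t'/t)$ between $t$ and $t'$. So $\tilde t(N)$ is well defined. Let $\sigma\coloneqq\Theta+\eps/2<1$. By \eqref{budget}, and since higher prime powers contribute $O(\sqrt N)$, it suffices to show that
\begin{equation}\label{mellin}
\sum_n\Lambda(n)\phi(n)=\int\phi+O(N^{\sigma+o(1)}),\qquad\phi(x)\coloneqq1_{x\sim U}\frac{f_\alpha(x/N)}{\log x},
\end{equation}
uniformly for $\sqrt N\le U\le N$ and $2\le\alpha\le4$.

The function $\phi$ is bounded and has total variation $O(N/U)$. Hence, for $T\ge1$,
$$\int|\phi(x)-\phi(xe^{1/T})|^2x^{2\sigma-1}\,dx\ll U^{2\sigma}\frac N{UT}.$$
Let $\tilde\phi(s)\coloneqq\int\phi(x)x^{s-1}\,dx$. Plancherel's theorem and Cauchy--Schwarz give
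$$\int_{T\le|\xi|\le2T}|\tilde\phi(\sigma+i\xi)|\,d\xi\ll U^\sigma(N/U)^{1/2}\le N^\sigma,$$
and the same bound is trivial for $|\xi|\le1$. Replace $\phi(x)$ by $\int\phi(xe^{-z/N^2})K(z)\,dz$. This changes the sum and the integral in \eqref{mellin} by $O(L\sqrt N)$, and multiplies $\tilde\phi$ by a bounded function that decays rapidly for $|\xi|>N^2$. Apply Mellin inversion and move the contour to $\operatorname{Re}s=\sigma$, where $\zeta'/\zeta\ll_{\Theta,\eps}\log(2+|\xi|)$. This yields \eqref{mellin}.

\appendix

\section{Estimating sums in short intervals}\label{sums-app}

\begin{proof}[Proof of Lemma \ref{regular}]
For $m\sim N^{1-v}$, the condition $m_q=m$ means that $q\in J_m\coloneqq[t/m,t/(m-1))$. These are disjoint intervals at height $\asymp Q\coloneqq N^v$, of length $\asymp Q^{2-1/v}$.

Guth and Maynard \cite[Corollaries 1.3, 1.4]{gm} proved that the prime number theorem holds in all intervals of length $Q^\theta$ at height $Q$ if $\theta>17/30$. If $\theta>2/15$, it holds in all but a proportion $O(\exp(-\log^{1/4}Q))$ of them. The first result gives (i), since $2-1/0.7>17/30$.

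Fix $\theta$ slightly below $2-1/v$. If $m$ is irregular, then by averaging, a proportion $\gg\eps/L$ of the intervals of length about $Q^\theta$ starting in $J_m$ violate the prime number theorem by a relative error at least $\eps/2$. The second result now gives (ii), since $2-1/v=2/15$ at $v=15/28$.

For (iii) we use the following theorem of Gafni and Tao \cite[Theorem 1.2]{gt}, which builds on \cite{bp}. Suppose that $\tilde A$ is continuous, and that for each $0\le\sigma<1$ the zeta function has at most $T^{\tilde A(\sigma)(1-\sigma)+o(1)}$ zeros with real part at least $\sigma$ and height at most $T$. For fixed $0<\theta<1$, the set of $x\sim Q$ for which the prime number theorem in $(x,x+x^\theta]$ fails by a fixed relative error then has measure at most $Q^{\xi+o(1)}$, where
$$\xi\coloneqq\sup\Big\{(1-\theta)(1-\sigma)\tilde A(\sigma)+2\sigma-1:\ \tilde A(\sigma)\ge\frac1{1-\theta}\Big\}.$$
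By the density theorems of Ingham and Huxley, we may take $\tilde A=12/5$ for $\sigma\le3/4$ and $\tilde A=3/(3\sigma-1)$ for $\sigma\ge3/4$.

Let $1/3\le\theta\le7/12$. The constraint becomes $\sigma\le4/3-\theta$. The expression is increasing for $\sigma\le3/4$ and convex afterwards, so $\xi\le\max(\frac{11-6\theta}{10},\frac43-\theta)=\frac43-\theta$. For $\theta<1/3$ the bound $Q^{4/3-\theta}$ is trivial. Taking $\theta$ from an arbitrarily fine finite net, we see that for $0.6\le v\le0.7$ the proportion of irregular $m\sim N^{1-v}$ is at most $N^{-(5v-3)/3+o(1)}$. Together with (i), this gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{free}]
As in the work of Fouvry and Iwaniec \cite{fi}, we use the double large sieve of Bombieri and Iwaniec \cite[Lemma 2.4]{bi}: for real points with $|\xi|\le\Xi$ and $|z|\le Z$,
$$\Big|\sum_{\xi,z}a_\xi b_ze^{2\pi i\xi z}\Big|^2\ll(1+\Xi Z)\sum_{|\xi-\xi'|\le1/Z}|a_\xi a_{\xi'}|\sum_{|z-z'|\le1/\Xi}|b_zb_{z'}|.$$
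By Poisson summation,
$$\sum_j\frac1hW\Big(\frac{xyj-t}h\Big)=\frac1{xy}\sum_{k\in\mathbb Z}\int W(s)e^{2\pi ik(t+sh)/xy}\,ds.$$
The term $k=0$ gives the main term. For any fixed $\eta>0$, the terms with $|k|>N^\eta X_1X_2/h$ are negligible.

Fix $s$ and a dyadic range $|k|\sim K_0$. Take $\xi=k/x$ and $z=(t+sh)/y$, so that $\Xi Z\asymp F\coloneqq K_0N/X_1X_2\gg1$. Distinct values of $\xi$ are $\gg X_1^{-2}$ apart, and distinct values of $z$ are $\gg N/X_2^2$ apart. Given $x$ and $k'$, the equation $kx'=k'x$ has $N^{o(1)}$ solutions. Hence the coefficients $a_\xi=\sum_{k/x=\xi}\alpha(x)/x$ satisfy $\sum|a_\xi|^2\le N^{o(1)}K_0\|\alpha\|^2/X_1$. The square of the contribution of this range is therefore at most
$$N^{o(1)}\frac{K_0}{X_1X_2}\|\alpha\|^2\|\beta\|^2\,F\Big(1+\frac{K_0X_1}F\Big)\Big(1+\frac{X_2}F\Big).$$
Expand the product, use $K_0\le N^\eta X_1X_2/h$, and let $\eta\to0$.
\end{proof}

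\begin{proof}[Proof of Lemma \ref{mix}]
The kernel confines $p$ to an interval $(Z_1,Z_2]$ with $Z_1,Z_2\asymp t'/X_1X_2\ge N^\eta$. If the measure $\frac{\log p}p$ on the primes is replaced by $dz/z$, we obtain exactly the main term. By Fourier inversion, the error is
$$\ll\int_{\mathbb R}\Big|\sum_x\frac{\alpha(x)}{x^{1+i\xi}}\Big|\Big|\sum_y\frac{\beta(y)}{y^{1+i\xi}}\Big|\bigg|\sum_{Z_1<p\le Z_2}\frac{\log p}{p^{1+i\xi}}-\int_{Z_1}^{Z_2}\frac{dz}{z^{1+i\xi}}\bigg|\frac{d\xi}{(1+|\xi|/T)^3}.$$
The third factor is always $O(1)$. For $|\xi|\le N^2$ it is $O(L^{-A})$, by Perron's formula and the Vinogradov--Korobov zero-free region. By the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{ik} and Cauchy--Schwarz, the product of the first two factors has integral $O(2^j\|\alpha\|\|\beta\|)$ over $|\xi|\le2^jT$. Summing over $j\ge0$ gives the claim.
\end{proof}

\section{The function \texorpdfstring{$H$}{H} near \texorpdfstring{$e$}{e}}\label{H-app}

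Here we prove Lemma \ref{H}. Let $J\coloneqq[e^{-1-\delta},e^{-1})$, an interval of length $\delta'=(1+o(1))\delta/e$. Let $k_0$ be the least denominator of a fraction in $J$; then $k_0\to\infty$ and $k_0\ll1/\delta$.

By Euler's continued fraction $e=[2;1,2,1,1,4,1,1,6,\dots]$, the $n$th partial quotient of $1/e$ is $O(n)$, while the logarithm of the $n$th denominator is $\gg n\log n$. Hence $|1/e-m/k|\,k^2\log k\to\infty$ as $k\to\infty$, uniformly in $m$. In particular,
\begin{equation}\label{k0}
k_0^{-2}=o\Big(\delta\log\frac1\delta\Big).
\end{equation}
It also follows that the points $k/e\bmod1$, $k\le U$, have discrepancy $U^{-1+o(1)}$; see \cite[Chapter 2, Theorem 3.2]{kn}.

The terms $k>1/\delta$ contribute $O(\delta)$ to both $H(e^{1+\delta})$ and $H(e)$. For $k\le1/\delta$ we have
$$\ell(e^{1+\delta}/k)-\ell(e/k)=\delta-\sum_{m:\,m/k\in J}\log\Big(1+\frac1m\Big).$$
The last sum has one term if $\{k/e\}\le k\delta'$, and none otherwise. Let $\mathcal K$ be the set of $k\le1/\delta$ for which it has one. Then
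\begin{equation}\label{Hdiff}
H(e^{1+\delta})-H(e)=\delta\log\frac1\delta-(e+o(1))\sum_{k\in\mathcal K}\frac1{k^2}+O(\delta).
\end{equation}

Fix a small $\eta>0$. For $\delta^{-1/2-\eta}\le U\le1/((1+\eta)\delta)$, the discrepancy bound shows that $\mathcal K$ has $(1+O(\eta))\eta U^2\delta'$ elements in $(U,(1+\eta)U]$. So the $k>\delta^{-1/2-\eta}$ contribute $(\frac12+O(\eta))\delta'\log\frac1\delta$ to the sum in \eqref{Hdiff}.

For the remaining $k$, we may restrict to reduced fractions $m/k$ at the cost of a factor $\zeta(2)$. The interval $J$ contains $O(1+U^2\delta)$ reduced fractions with denominator $k\sim U$. Summing over dyadic $U$ between $k_0/2$ and $\delta^{-1/2-\eta}$, and using \eqref{k0}, we see that these $k$ contribute $O(\eta\delta\log\frac1\delta)$. Since $\eta$ is arbitrary, the sum in \eqref{Hdiff} is $(\frac1{2e}+o(1))\delta\log\frac1\delta$, and Lemma \ref{H} follows.

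\end{document}
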